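\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}

\title[Complete coherent systems and product sets]
{A short proof of the density theorem for coherent systems over approximate lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a projective discrete series representation, of formal degree
$d_\pi$, of a second-countable amenable unimodular group. Enstad and van
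Velthoven proved that a coherent system $\pi(\Lambda)g$ over a uniform
$k$-approximate lattice $\Lambda$ can be complete only if
$D^-(\Lambda)\geq d_\pi/k$. We give a short proof that does not use the
homogeneous approximation property. It rests on an inequality for product sets
which holds for complete systems over arbitrary countable index sets. We also
show that the bound $d_\pi/k$ is attained for every $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second-countable unimodular group with Haar measure $\mu$, and let
$(\pi,\Hpi)$ be a projective discrete series representation of $G$ of formal
degree $d_\pi$. A vector $g\in\Hpi$ and a countable set $\Lambda\subseteq G$
determine the coherent system
\[
  \pi(\Lambda)g=(\pi(\lambda)g)_{\lambda\in\Lambda},
\]
which is called \emph{complete} if its span is dense in $\Hpi$. For amenable
$G$, one asks what completeness implies about the lower Beurling density
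\begin{equation}\label{eq:density}
  D^-(\Lambda)=\liminf_{n\to\infty}\,\inf_{x\in G}
  \frac{|\Lambda\cap xK_n|}{\mu(K_n)},
\end{equation}
computed along a strong F\o lner sequence $(K_n)_{n\in\N}$.

If $\Lambda$ is a uniform lattice, the answer is $D^-(\Lambda)\geq d_\pi$; see
\cite{Bekka,RvV}, and \cite{RS,ACNS} for elementary proofs in the case of Gabor
systems. Without any structure on $\Lambda$ there is no positive lower bound.
Density zero occurs for complete Gabor systems over subsets of a lattice
\cite{Wang}, and in some groups of exponential growth it occurs even for frames
\cite{BvV}. Enstad and van Velthoven showed that a bound does hold for the
uniform approximate lattices of Bj\"orklund and Hartnick \cite{BH}.

\begin{theorem}[{\cite[Theorem 1.1]{EvV}}]\label{thm:main}
Suppose that $G$ is second-countable, amenable and unimodular, and that
$(\pi,\Hpi)$ is a projective discrete series representation of $G$ of formal
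degree $d_\pi$. If $\Lambda\subseteq G$ is a uniform $k$-approximate lattice and
$\pi(\Lambda)g$ is complete for some $g\in\Hpi$, then
\[
  D^-(\Lambda)\geq d_\pi/k .
\]
\end{theorem}

The proof in \cite{EvV}, which is the only one we know of, has three stages.
First, a continuity and covering argument shows that the larger system
$\pi(\Lambda^2)g$ has the homogeneous approximation property of Ramanathan and
Steger \cite{RS}. Second, this property is shown to imply
$D^-(\Lambda^2)\geq d_\pi$. Third, the densities of $\Lambda^2$ and $\Lambda$
are compared. The last stage changes the F\o lner sequence, and so relies on the
theorem that \eqref{eq:density} does not depend on that sequence \cite{PRS}.

We obtain Theorem~\ref{thm:main} by one substitution into the following
inequality. It requires neither amenability nor any geometric assumption on
$\Lambda$.

\begin{theorem}\label{thm:product}
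Let $\Lambda\subseteq G$ be countable and let $\pi(\Lambda)g$ be complete. For
every Borel set $C\subseteq G$ of finite measure and every $\varepsilon>0$, there
is a non-empty finite set $E\subseteq\Lambda$ such that
\begin{equation}\label{eq:product}
  d_\pi\,\mu(AC)\leq(1+\varepsilon)\,|AE|
  \qquad\text{for all finite } A\subseteq G .
\end{equation}
\end{theorem}

The point of the proof is that the approximation error need not be small
everywhere, as the homogeneous approximation property demands. It is enough
that its integral over the single set $C$ is at most $\varepsilon$, and this is
immediate from dominated convergence. The errors from the translates $aC$ then
add up to at most $\varepsilon|A|$, which is absorbed because $|A|\leq|AE|$. No
uniform approximation, density of an auxiliary set or second F\o lner sequence
is needed. The only fact about $\pi$ that we quote is the orthogonality relation
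defining $d_\pi$.

Two ingredients come from earlier work and are also used in \cite{EvV}.
Translating a fixed finite part of a complete system is an idea of Ramanathan
and Steger \cite{RS}. The integral formula \eqref{eq:dim} for the dimension of a
subspace is \cite[Lemma 7]{ACNS} in the Gabor case, where it grew out of the
method of Nitzan and Olevskii \cite{NO}. Integrated errors appear in
\cite[Section 4.2]{ACNS} as well, but there they are estimated by means of frame
bounds, which are not available here. Our contribution is the inequality
\eqref{eq:product} and the direct passage from it to Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:proofs}
contains both proofs. Section~\ref{sec:examples}, which the proofs do not use,
treats lattices and shows that equality can hold in Theorem~\ref{thm:main} for
every $k$.

\section{Approximate lattices and Beurling densities}\label{sec:prelim}

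From now on, $G$ is a second-countable unimodular locally compact group with
identity $e$. The complement of $K\subseteq G$ is written $K^c$.

\subsection{Approximate lattices}
We use the terminology of \cite{BH}.

\begin{definition}
A set $\Lambda\subseteq G$ with $e\in\Lambda=\Lambda^{-1}$ is a \emph{uniform
$k$-approximate lattice} if:
\begin{enumerate}
\item[(a1)] there is a non-empty open set $U$ with $|\Lambda\cap xU|\leq1$ for
all $x\in G$;
\item[(a2)] there is a compact set $C$ with $G=\Lambda C$;
\item[(a3)] there is a set $F$ with $|F|\leq k$ and $\Lambda^2\subseteq\Lambda F$.
\end{enumerate}
\end{definition}

Condition (a3) is usually written $\Lambda^2\subseteq F\Lambda$. Taking inverses
shows that the two forms are equivalent. By (a1), the set $\Lambda$ has finitely
many points in each compact set, and is therefore countable.

\subsection{Beurling density}
For compact sets $K,L\subseteq G$, put
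\[
  \partial_LK=KL\cap K^cL .
\]
Note that $\partial_L(xK)=x\,\partial_LK$ for $x\in G$. A sequence
$(K_n)_{n\in\N}$ of compact sets of positive measure is a \emph{strong F\o lner
sequence} if
\begin{equation}\label{eq:folner}
  \mu(\partial_LK_n)/\mu(K_n)\to0
  \qquad\text{for every compact } L\subseteq G .
\end{equation}
When $G$ is amenable, we fix an arbitrary such sequence and define
$D^-(\Lambda)$ by \eqref{eq:density}.

\section{Density conditions for coherent systems}\label{sec:proofs}

\subsection{Coherent systems}
A \emph{projective discrete series representation} is an irreducible,
square-integrable projective unitary representation $(\pi,\Hpi)$ of $G$. Thus
$\pi(x)\pi(y)$ equals $\pi(xy)$ up to a scalar of modulus one, and the
\emph{formal degree} $d_\pi>0$ is defined by the orthogonality relation
\begin{equation}\label{eq:ortho}
  d_\pi\int_G|\langle f,\pi(y)\eta\rangle|^2\,d\mu(y)=\|f\|^2\|\eta\|^2,
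  \qquad f,\eta\in\Hpi ;
\end{equation}
see, e.g., \cite{RvV}.

\subsection{The product set inequality}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Fix a unit vector $\eta\in\Hpi$. For finite $S\subseteq G$, let
\[
  V_S=\spn\pi(S)g
  \qquad\text{and}\qquad
  r_S(y)=\dist(\pi(y)\eta,V_S)^2\in[0,1].
\]
If $(h_i)$ is an orthonormal basis of $V_S$, then
$1-r_S(y)=\sum_i|\langle h_i,\pi(y)\eta\rangle|^2$. Hence \eqref{eq:ortho} gives
\begin{equation}\label{eq:dim}
  d_\pi\int_G(1-r_S)\,d\mu=\dim V_S\leq|S| .
\end{equation}
By completeness, $r_S\to0$ pointwise as $S$ increases to $\Lambda$ along a
sequence of finite sets. Dominated convergence therefore gives a non-empty finite
set $E\subseteq\Lambda$ with $d_\pi\int_Cr_E\,d\mu\leq\varepsilon$.

Let $A\subseteq G$ be finite. For $a\in A$, the unitary $\pi(a)$ maps $V_E$ into
$V_{AE}$, so $r_{AE}(ay)\leq r_E(y)$ for all $y\in G$. Consequently,
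\begin{align*}
  d_\pi\,\mu(AC)
  &=d_\pi\int_{AC}(1-r_{AE})\,d\mu+d_\pi\int_{AC}r_{AE}\,d\mu\\
  &\leq|AE|+\sum_{a\in A}d_\pi\int_Cr_{AE}(ay)\,d\mu(y)
  \;\leq\;|AE|+\varepsilon|A| .
\end{align*}
Since $|A|\leq|AE|$, this proves \eqref{eq:product}.
\end{proof}

\subsection{Complete systems over approximate lattices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ and $F$ as in (a2) and (a3). Given $\varepsilon>0$, choose $E$ by
Theorem~\ref{thm:product}, and let $L=\{e\}\cup FE^{-1}C$. For a compact set
$K\subseteq G$, put
\[
  A=\{a\in\Lambda: aEF^{-1}\subseteq K\}.
\]
This set is finite, since it lies in $\Lambda\cap KFE^{-1}$. It satisfies
\[
  AE\subseteq(\Lambda\cap K)F
  \qquad\text{and}\qquad
  K\subseteq AC\cup\partial_LK .
\]
Indeed, by (a3) every $z\in AE$ has the form $\lambda f$ with
$\lambda\in\Lambda$ and $f\in F$, and then
$\lambda=zf^{-1}\in AEF^{-1}\subseteq K$. For the second inclusion, use (a2) to
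write $y\in K$ as $\lambda c$ with $\lambda\in\Lambda$ and $c\in C$. If
$\lambda\in A$, then $y\in AC$. Otherwise $\lambda\in K^cFE^{-1}$, so that
$y\in K\cap K^cL\subseteq\partial_LK$.

Inserting the two inclusions into \eqref{eq:product} gives
\[
  d_\pi\big(\mu(K)-\mu(\partial_LK)\big)
  \leq(1+\varepsilon)\,k\,|\Lambda\cap K| .
\]
The set $L$ does not depend on $K$. Taking $K=xK_n$, we obtain
\[
  \inf_{x\in G}\frac{|\Lambda\cap xK_n|}{\mu(K_n)}
  \geq\frac{d_\pi}{(1+\varepsilon)k}
  \Big(1-\frac{\mu(\partial_LK_n)}{\mu(K_n)}\Big).
\]
Now let $n\to\infty$, using \eqref{eq:folner}, and then let $\varepsilon\to0$.
\end{proof}

\section{Examples}\label{sec:examples}

For a lattice, Theorem~\ref{thm:product} gives the known covolume bound
\cite{Bekka,RvV} in the amenable case without reference to Beurling density.

\begin{example}[Lattices]
Let $\Lambda$ be a lattice, uniform or not, in an amenable group $G$, and suppose
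that $\pi(\Lambda)g$ is complete. Let $C$ be a Borel set whose translates
$\lambda C$, $\lambda\in\Lambda$, partition $G$. For non-empty finite
$A\subseteq\Lambda$ we have $\mu(AC)=|A|\vol(G/\Lambda)$, so \eqref{eq:product}
reads
\[
  d_\pi\vol(G/\Lambda)\leq(1+\varepsilon)\,|AE|/|A| .
\]
The group $\Lambda$ is amenable, so $|AE|/|A|$ can be made arbitrarily close to
$1$. Hence $d_\pi\vol(G/\Lambda)\leq1$.
\end{example}

Using a theorem of Wang \cite{Wang}, it is shown in \cite{EvV} that the factor
$1/k$ cannot be omitted from Theorem~\ref{thm:main}. The next example shows that
it cannot be increased for any $k$.

\begin{example}[Equality for every $k$]
Let $G=\R^2$ act on $L^2(\R)$ by $\pi(x,\xi)f(t)=e^{2\pi i\xi t}f(t-x)$, so that
$d_\pi=1$. For $k\in\N$, put
\[
  \Lambda=\{(m,n)\in\Z^2: mn\geq0\}\cup(k\Z\times\Z),
  \qquad
  g(t)=e^{-1/t}\,\mathbf{1}_{(0,1)}(t).
\]
The set $\Lambda$ is symmetric, contains the origin, and satisfies
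$\Lambda+F=\Z^2$ for $F=\{0,\dots,k-1\}\times\{0\}$. It is therefore a uniform
$k$-approximate lattice. It contains $k\Z\times\Z$ and coincides with this
lattice on an open quadrant, so $D^-(\Lambda)=1/k$.

To see that $\pi(\Lambda)g$ is complete, let $f\in L^2(\R)$ be orthogonal to it.
Fix $m\in\Z$ and define $h\in L^2(0,1)$ by $h(t)=f(t+m)g(t)$. The Fourier
coefficients $\widehat h(n)=\langle f,\pi(m,n)g\rangle$ vanish for all $n\geq0$
or for all $n\leq0$. Thus $h$ or $\overline h$ belongs to the Hardy space $H^2$
of the circle. A non-zero function in $H^2$ has integrable log-modulus
\cite[Theorem 17.17]{Rudin}, whereas
\[
  \int_0^1\log|h(t)|\,dt\leq\int_0^1\big(|f(t+m)|-1/t\big)\,dt=-\infty .
\]
Hence $h=0$, and $f$ vanishes almost everywhere on $(m,m+1)$. Since $m$ was
arbitrary, $f=0$.
\end{example}

\end{document}
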